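\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{fullpage}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{PropSub}[subsection]{Proposition}
\newtheorem{LemSub}[subsection]{Lemma}
\newtheorem{CorSub}[subsection]{Corollary}
\newtheorem{ThmSub}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{DefSub}[subsection]{Definition}
\newtheorem{ExaSub}[subsection]{Example}
\newtheorem{RemSub}[subsection]{Remark}
\newtheorem{ParSub}[subsection]{}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
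\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\wM}{\widetilde{\mathscr{M}}}

\begin{document}

\title{\large\textbf{Representation of symmetric monoidal closed categories}\\
\large\textbf{and their adjunctions by modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the small $\QQ$-linear symmetric monoidal closed categories that admit a faithful functor into the modules over a commutative ring, preserving tensor products and internal homs: they are those in which each morphism $I\to A\otimes B$ has a vanishing exterior power. Under a relative form of this condition, a diagram of symmetric monoidal closed adjunctions embeds fully into the modules on a diagram of ringed toposes, in a way that also preserves inverse and direct images. As a consequence, with no hypothesis of linearity or rank, a diagram of canonical maps built from these four operations commutes in every situation, derived categories included, if and only if it commutes for sheaves of modules on ringed toposes. Ringed spaces suffice precisely when all arrows of the indexing category are epimorphisms.
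\end{abstract}

\section{Introduction}\label{sec:intro}

Four operations on modules recur throughout algebraic geometry: the tensor product, the internal hom, and the inverse and direct images along a morphism. Their formal relations are expressed by the notion of an adjunction $F\dashv G:\M\to\V$ between symmetric monoidal closed categories, whose study goes back to Eilenberg and Kelly \cite{EiKe,Ke}. Lucyshyn-Wright \cite{LW} showed, by a 2-functorial construction, that such an adjunction is an adjunction of symmetric monoidal closed $\V$-categories. His guiding examples are the adjunctions $g^*\dashv g_*$ that a morphism of schemes induces on
\begin{enumerate}
\item[(i)] sheaves of sets,
\item[(ii)] sheaves of modules, and
\item[(iii)] derived categories of sheaves of modules.
\end{enumerate}
In case (ii), one verifies an identity between canonical maps by following a local section, writing each section of a tensor product locally as a sum of pure tensors. In case (iii) and in the abstract setting this method is unavailable, and its place is taken by diagram chases such as those of \cite{LW,Lip}. Lipman pointed out the resulting \textit{coherence problem}, that of determining which diagrams necessarily commute. Fausk, Hu and May \cite[\S 1]{FHM} record it as open for a single adjunction and ask for a full solution.

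For abelian categories, the abstract and the elementwise methods are reconciled by the Freyd--Mitchell theorem \cite{Mi}. We are thus led to two questions. Which closed categories, and which adjunctions between them, can be represented by modules, with all four operations given by the usual formulas? And does an identity proved by following sections hold in general?

Let $\M$ be a small $\QQ$-linear symmetric monoidal closed category. A morphism $t:I\to A\otimes B$ has exterior powers $\Lambda^nt:I\to\Lambda^nA\otimes\Lambda^nB$, and we say that $\M$ has \textit{finite rank} if for each $t$ one of these is zero. A category of modules has this property, because a tensor is a finite sum of pure tensors. We show that there is no other obstruction (Theorem \ref{thm:ring}):
\begin{quote}
\textit{$\M$ has finite rank if and only if there are a commutative ring $R$ and a faithful linear strong symmetric monoidal functor $\omega:\M\to\Mod(R)$ such that the canonical maps $\omega[A,B]\to\Hom_R(\omega A,\omega B)$ are isomorphisms.}
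\end{quote}
No object is assumed to have a dual, and no limits or colimits are assumed to exist.

Next consider a diagram of symmetric monoidal closed adjunctions indexed by a small category $\C$, which we call a \textit{closed system}. Finite rank has a relative form (\ref{def:rank}), satisfied by the modules on any diagram of quasi-compact $\QQ$-schemes and quasi-compact morphisms. We prove (Theorems \ref{thm:topos} and \ref{thm:spaces}):
\begin{quote}
\textit{Every small linear closed system of finite rank embeds fully and faithfully into the modules on a diagram of ringed toposes, preserving all four operations. If every arrow of $\C$ is an epimorphism, as in a poset, one may use ringed spaces.}
\end{quote}
In particular, each small linear adjunction of finite rank is a full part of an adjunction $g^*\dashv g_*$ between modules on ringed spaces (\ref{cor:adj}).

Derived categories do not have finite rank. However, every closed system is covered by one whose linearization does, and this answers the second question (Theorem \ref{thm:coh}):
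\begin{quote}
\textit{A diagram of canonical maps commutes in every closed system over $\C$ if and only if it commutes for modules on ringed toposes. Ringed spaces suffice for all diagrams if and only if every arrow of $\C$ is an epimorphism.}
\end{quote}
The diagram may involve the inverses of projection and base change maps.

The closest precedent for the first theorem is Deligne's criterion \cite[7.1]{De}: a rigid abelian tensor category over a field of characteristic zero is Tannakian if and only if each object has a vanishing exterior power. Sch\"appi \cite{Sch} extended it to categories generated by objects with duals. Without duals, Ph\`ung H\^o Hai \cite{Hai} embeds abelian monoidal categories with exact tensor product into bimodules, where the symmetry is lost, and Day \cite{Day} embeds closed categories into functor categories, where the tensor product is a convolution. Brandenburg \cite{Br} uses an element notation for abstract tensor categories. For cartesian closed categories, Awodey \cite{Aw} has given a full representation by sheaves on a space. We know of no earlier general representation by modules over commutative rings that preserves the internal homs of objects without duals, or direct images.

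Partial solutions of the coherence problem are due to Kelly and Mac Lane \cite{KM} for one closed category, to Lewis \cite{Le} for one closed functor, and, in the absence of tensor products and homs, to Reich \cite{Re} and to Clarke, Scherer and Zeilberger \cite{CSZ}. Our solution has the form that Mac Lane conjectured and Soloviev \cite{So} proved for one closed category, namely that a class of concrete models detects commutativity. In that case Soloviev's theorem is sharper than ours, since it requires only vector spaces. We make no claim about exactness of the embeddings, or about the functors $f_!$ and $f^!$.

The main construction is in \S\ref{sec:fibre}. There we enlarge a lax monoidal functor to a strong one by adjoining generic factorizations of tensors. Invariant theory shows both that nothing is lost and that finite rank can be maintained. The use of $\mathrm{GL}_N$ and its Reynolds operator follows an idea of Procesi \cite{Pr} and O'Sullivan \cite{OS}. Internal homs are then controlled by variables of square zero, as in synthetic differential geometry \cite{Ko}.

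\section{Closed systems and ringed categories}

\begin{ParSub}
Categories are locally small and rings are commutative. Monoidal categories and functors are symmetric, and monoidal functors are lax unless called strong. A \textit{closed category} is a symmetric monoidal closed category, with internal hom $[A,B]$. We suppress associativity and unit isomorphisms. \textit{Linear} means $\QQ$-linear, tensor products being bilinear. We fix a small category $\C$.
\end{ParSub}

\begin{DefSub}\leavevmode
\begin{enumerate}
\item A \textit{closed system} $\M$ over $\C$ is a pseudofunctor from $\C^{\mathrm{op}}$ to the 2-category of closed categories, strong monoidal functors and monoidal transformations, such that the functor $f^*:\M_a\to\M_b$ assigned to each $f:b\to a$ has a right adjoint $f_*$. It is \textit{small} if the $\M_a$ are small, and \textit{linear} if the $\M_a$ and $f^*$ are linear.
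\item A \textit{morphism} $T:\M\to\N$ of closed systems is a pseudonatural family of strong monoidal functors $T_a:\M_a\to\N_a$ for which the induced comparisons
$$T_a[A,B]\longrightarrow[T_aA,T_aB],\qquad T_af_*\longrightarrow f_*T_b$$
are invertible. It is a \textit{full embedding} if each $T_a$ is fully faithful.
\end{enumerate}
By \cite{Ke}, each $f_*$ is monoidal, as are the unit and counit of $f^*\dashv f_*$. A closed category is regarded as a closed system over the terminal category.
\end{DefSub}

\begin{ParSub}\label{par:strict}
Replace $\M_b$ by the equivalent category whose objects are the pairs $(u:b\to a,\ A\in\M_a)$, standing for $u^*A$, and put $f^*(u,A)=(uf,A)$. This gives an equivalent system in which the monoidal functors $f^*$ compose strictly, and in which $f^*$ is injective on objects whenever $f$ is an epimorphism. In \S\S\ref{sec:topos} and \ref{sec:spaces} we assume that this replacement has been made.
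\end{ParSub}

\begin{ParSub}\label{par:ringed}
A \textit{ringed category} is a small category $X$ with a functor $\cO_X$ from $X$ to rings, that is, a ring in the topos of set-valued functors on $X$. We write $\Mod(X)$ for its category of modules. As morphisms $Y\to X$ we need only functors $\varphi$ equipped with an isomorphism $\cO_X\varphi\cong\cO_Y$. The tensor product is pointwise, $\varphi^*M=M\varphi$, and
\begin{equation}\label{eq:ops}
[M,N](x)=\Hom_{\cO}\bigl(M|_{x\downarrow X},N|_{x\downarrow X}\bigr),\qquad
(\varphi_*M)(x)=\lim_{x\to\varphi y}M(y).
\end{equation}
Thus a functor $a\mapsto X_a$ from $\C$ to ringed categories determines a closed system $\Mod(X)$. So does a functor from $\C$ to ringed spaces. A ringed preorder is a ringed space whose open sets are the upper sets, and in this case the two constructions agree.
\end{ParSub}

\section{Closed systems of finite rank}

\begin{ParSub}
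The structure of a linear closed system extends to the idempotent completions of its categories. We always pass to these, so that symmetric and exterior powers exist; a system is said to have finite rank when its completion does.

By a \textit{graded monoid} in a monoidal category we mean an $\mathbb{N}$-graded commutative monoid $Z=(Z_n)$, without signs. Monoidal functors preserve graded monoids, and so does the degreewise tensor product $\odot$. In the linear case we have the graded monoids
$$\Sym Y=(\Sym^nY)_n,\qquad \Lambda(A,B)=(\Lambda^nA\otimes\Lambda^nB)_n,$$
the signs of the two exterior algebras cancelling in the latter.
\end{ParSub}

\begin{DefSub}\label{def:rank}
Let $\M$ be a linear closed system. The \textit{gauges} of $\M$ form the smallest family of graded monoids in the categories $\M_a$ that contains each $\Lambda(A,B)$ and is closed under
$$Z\mapsto Z\odot\Sym Y,\qquad Z\mapsto f^*Z,\qquad Z\mapsto f_*Z.$$
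We say that $\M$ has \textit{finite rank} if, for each gauge $Z$ in each $\M_a$, every morphism $I\to Z_1$ is nilpotent in the commutative ring $\bigoplus_n\M_a(I,Z_n)$.
\end{DefSub}

\begin{RemSub}\label{rem:abs}
In a single closed category, each gauge has the form $\Lambda(A,B)\odot\Sym Y_1\odot\dots\odot\Sym Y_r$, up to isomorphism. It receives a morphism of graded monoids from $\Lambda(A,B\otimes Y_1\otimes\dots\otimes Y_r)$ that is the identity in degree one. So the definition reduces to that of \S\ref{sec:intro}: each $t:I\to A\otimes B$ has $\Lambda^nt=0$ for some $n$. A pure tensor has square zero in this sense, so a sum of $N$ pure tensors satisfies $\Lambda^{N+1}t=0$. If all objects have duals, then taking $t$ to be a coevaluation shows that finite rank is Deligne's condition that each object has a vanishing exterior power.
\end{RemSub}

\begin{ParSub}\label{par:lin}
The \textit{linearization} $\QQ\M$ of a closed system $\M$ is obtained by replacing each hom-set with the vector space that it freely spans, and then splitting idempotents. It is a linear closed system, and $\M\to\QQ\M$ is a faithful morphism.
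\end{ParSub}

\begin{ExaSub}\label{exa:rank}
We return to the three examples of \S\ref{sec:intro}.

(i) The linearization of a system of cartesian closed categories has finite rank. Here $f^*$ and $f_*$ are both strong, so all gauges have the form given in \ref{rem:abs}, and each $I\to A\otimes B$ is a sum of pure tensors.

(ii) For a diagram $X$ of quasi-compact $\QQ$-schemes and quasi-compact morphisms, $\Mod(X)$ has finite rank. Indeed, we claim that for each gauge $Z$ the germs of $Z_1$ are nilpotent; equivalently, so are its sections over quasi-compact open sets. The first formulation holds for $\Lambda(A,B)$ and passes from $Z$ to $Z\odot\Sym Y$ and $f^*Z$, since sums of nilpotents are nilpotent. The second passes to $f_*Z$.

(iii) The derived category of a nonempty $\QQ$-scheme does not have finite rank, since all exterior powers of $\cO\cong\cO[1]\otimes\cO[-1]$ are invertible.
\end{ExaSub}

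\section{Algebras and stable extensions}

In \S\S 4--8, $\M$ is a small linear closed system, and $\lambda$ is an infinite cardinal that bounds the number of arrows of $\C$ and of each $\M_a$.

\begin{ParSub}\label{par:day}
Fix $a\in\C$. The linear functors from $\M_a$ to vector spaces form a cocomplete abelian closed category under Day convolution $*$ \cite{Day}. Writing $h^A=\M_a(A,-)$, the unit is $\one=h^I$, and
$$h^A*h^B\cong h^{A\otimes B},\qquad (F*h^A)(B)\cong F[A,B].$$
A commutative monoid $\A$ for $*$ is the same as a linear monoidal functor. We call it an \textit{algebra} on $\M_a$; the initial algebra is $\one$. Elements $x\in\A(A)$ and $y\in\A(B)$ have a product $xy\in\A(A\otimes B)$. For $h\in\A[A,B]$ we write $h(x)\in\A(B)$ for the image of $hx$ under evaluation.

The modules over $\A$ again form a cocomplete abelian closed category, in which $\A*h^A$ is free on one element at $A$. Ideals and subalgebras are subfunctors with the usual closure properties. In particular, the subalgebra generated by a set of elements consists of the sums of images of their products under arrows of $\M_a$. Quotients and filtered colimits of algebras are computed pointwise. We call $\A$ \textit{small} if each $\A(A)$ has at most $\lambda$ elements.
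\end{ParSub}

\begin{DefSub}\leavevmode
\begin{enumerate}
\item An algebra $\A$ has \textit{finite rank} if, for each gauge $Z$ in $\M_a$, every element of $\A(Z_1)$ is nilpotent in the ring $\bigoplus_n\A(Z_n)$.
\item An algebra $\omega$ is a \textit{fibre functor} if all the multiplication maps
$$\omega(A)\otimes_{\omega(I)}\omega(B)\longrightarrow\omega(A\otimes B)$$
are bijective. It is then a strong monoidal functor $\M_a\to\Mod(\omega(I))$. No exactness or faithfulness is required.
\end{enumerate}
\end{DefSub}

\begin{ParSub}\label{par:closure}
The system $\M$ has finite rank if and only if $\one$ does for each $a$. Algebras of finite rank are closed under subalgebras and filtered colimits. By the definition of gauges, they are also closed under precomposition with $f^*$ and $f_*$.

For an $\A$-module $E$, let $\A\oplus E$ be the algebra in which $E$ is an ideal of square zero. It has finite rank if $\A$ does. We put $\A[x_A]=\A\oplus(\A*h^A)$, where $x_A$ denotes the generator of $\A*h^A$. By \ref{par:day}, each element of $\A[x_A](B)$ is uniquely of the form
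$$z+h(x_A)\qquad\bigl(z\in\A(B),\ h\in\A[A,B]\bigr).$$
A morphism $\A[x_A]\to\B$ amounts to a morphism $\A\to\B$ together with an element $y\in\B(A)$ \textit{of square zero}, meaning that $yy=0$ in $\B(A\otimes A)$.
\end{ParSub}

\begin{DefSub}\label{def:stable}
A morphism of algebras $i:\A\to\B$ is \textit{split} if it has an $\A$-linear retraction $\rho$. The pair $(i,\rho)$ is a \textit{stable extension} if $\A$ and $\B$ have finite rank and the following holds. For each morphism $u:\A\to\A'$ with $\A'$ of finite rank, there are an algebra $\B'$ of finite rank, morphisms $i':\A'\to\B'$ and $v:\B\to\B'$, and an $\A'$-linear retraction $\rho'$ of $i'$, such that
$$vi=i'u,\qquad \rho'v=u\rho.$$
\end{DefSub}

\begin{LemSub}\label{lem:chain}
Split morphisms and stable extensions are closed under transfinite composition.
\end{LemSub}
\begin{proof}
Let $(\A_\alpha)$ be a continuous chain with retractions $\rho_\alpha:\A_{\alpha+1}\to\A_\alpha$. Define $r_\alpha:\A_\alpha\to\A_0$ by $r_0=1$ and $r_{\alpha+1}=r_\alpha\rho_\alpha$, passing to colimits at limit ordinals. These are compatible $\A_0$-linear retractions. If each step is stable and $u_0:\A_0\to\A'_0$ is given, apply \ref{def:stable} recursively, again taking colimits at limit ordinals. This yields a chain of morphisms $u_\alpha:\A_\alpha\to\A'_\alpha$ with each $\A'_\alpha$ of finite rank. The corresponding retractions $r'_\alpha$ satisfy $r'_\alpha u_\alpha=u_0r_\alpha$ by induction.
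\end{proof}

\section{The existence of fibre functors}\label{sec:fibre}

\begin{ParSub}\label{par:inv}
Let $V=\QQ^N$ and $G=\mathrm{GL}(V)$. We use three classical facts about rational representations of $G$ \cite{We}.
\begin{enumerate}
\item They are completely reducible. The projection onto the invariants, the \textit{Reynolds operator}, commutes with equivariant maps.
\item The space $(V^{*\otimes m}\otimes V^{\otimes m'})^G$ is zero for $m\neq m'$. The natural map $\QQ[S_m]\to(V^{*\otimes m}\otimes V^{\otimes m})^G$ is surjective. It is injective if $m\le N$, and otherwise its kernel is the two-sided ideal generated by the antisymmetrizer of $S_{N+1}$.
\item Let $W_0,\dots,W_r$ be finite-dimensional representations. For a word $w=i_1\dots i_m$ in the letters $0,\dots,r$, put $W_w=W_{i_1}\otimes\dots\otimes W_{i_m}$. Then there is an integer $d\geq1$ such that each $W_w^G$ is spanned by the tensors obtained by partitioning the positions of $w$ into blocks of size at most $d$ and placing an invariant tensor in each block.
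\end{enumerate}
To obtain 3, put $W=\bigoplus W_i$. By Hilbert's finiteness theorem, $\Sym(W^{\oplus\dim W})^G$ is generated in degrees at most some $d$. By Weyl's polarization theorem, the same $d$ serves for every $\Sym(W^{\oplus m})^G$. Now take the multilinear part.
\end{ParSub}

\begin{LemSub}\label{lem:radical}
Let $G$ act by automorphisms on an algebra $\sQ$, rationally on each $\sQ(A)$, with Reynolds operator $\rho:\sQ\to\A=\sQ^G$. Suppose that $\A$ has finite rank and that $\sQ$ is generated over $\A$ by finitely many elements. Put
$$K(A)=\{x\in\sQ(A)\mid\rho(xy)=0\text{ for all }Y\text{ and all }y\in\sQ(Y)\}.$$
Then $K$ is an ideal contained in $\ker\rho$, and $\sQ/K$ has finite rank.
\end{LemSub}
\begin{proof}
The operator $\rho$ is natural and $\A$-linear, and the first assertion follows. Let $Z$ be a gauge and $x\in\sQ(Z_1)$. Put $Y_0=Z_1$, and choose finite-dimensional subrepresentations $W_i\subseteq\sQ(Y_i)$, for $0\le i\le r$, such that $x\in W_0$ and $W_1,\dots,W_r$ generate $\sQ$ over $\A$. For each word $w$, multiplication is an equivariant map $W_w\to\sQ(Y_w)$, where $Y_w$ is the corresponding tensor product. It carries $W_w^G$ into $\A(Y_w)$.

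Take $d$ as in \ref{par:inv}(3), and choose a basis of $W_v^G$ for each word $v$ of length at most $d$. A \textit{marked invariant} consists of such a word $v$, one of these basis vectors, and a position of $v$ that carries the letter $0$. Let $k$ be the number of marked invariants. Each determines an element $e\in\A(Z_1\otimes Y)$, where $Z_1$ is the marked factor of $Y_v$ and $Y$ is the product of the others. Since $Z\odot\Sym Y$ is a gauge, we can choose $q\geq1$ such that, for every marked invariant, the product of $q$ copies of $e$ has image zero in $\A(Z_q\otimes\Sym^qY)$. Its image in $\A(Z_q\otimes Y^{\otimes q})$ is fixed by $S_q$, because $Z$ is commutative. Hence that image is already zero.

Let $n>dkq$. We claim that the power $x^n\in\sQ(Z_n)$ lies in $K$. As $\rho$ is natural and $\A$-linear, it suffices to show that $\rho(x^ny)=0$ when $y$ is a product of elements of $W_1,\dots,W_r$, indexed by a word $w'$. Put $w=0\cdots0w'$, with $n$ zeros. Then $x^ny$ lies in the image of the equivariant map
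$$W_w\longrightarrow\sQ(Z_1^{\otimes n}\otimes Y_{w'})\longrightarrow\sQ(Z_n\otimes Y_{w'}),$$
so $\rho(x^ny)$ lies in the image of $W_w^G$. The latter space is spanned by tensors in which each block of a partition of $w$ carries one of the chosen basis vectors. In such a tensor, at least $n/d>kq$ blocks meet the first $n$ positions. Mark one such position in each of these blocks. Then some marked invariant occurs at least $q$ times. The multiplication $Z_1^{\otimes n}\to Z_n$ factors through the multiplication of the $q$ corresponding marked factors, so the tensor has image zero. This proves the claim.
\end{proof}

\begin{LemSub}[Factorization Lemma]\label{lem:factor}
Let $\A$ have finite rank, let $E$ and $E'$ be finitely generated $\A$-modules, and let $\tau:E\otimes_\A E'\to\A$ be $\A$-linear. Suppose that $\tau^{\otimes(N+1)}$ vanishes on $\Lambda^{N+1}E\otimes_\A E'^{\otimes(N+1)}$, where $N\geq1$. Then there are a stable extension $\A\to\B$, with $\B$ finitely generated over $\A$, and $\A$-linear maps $p_j:E\to\B$ and $q_j:E'\to\B$, such that in $\B$
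$$\tau(e\otimes e')=\sum_{j=1}^Np_j(e)\,q_j(e')$$
for all elements $e$ of $E$ and $e'$ of $E'$.
\end{LemSub}
\begin{proof}
We work in the category of $\A$-modules. The group $G$ acts on
$$\sP=\Sym\bigl((V^*\otimes E)\oplus(V\otimes E')\bigr),$$
and the standard bases of $V^*$ and $V$ give maps $p_j:E\to\sP$ and $q_j:E'\to\sP$. The pairing $\sum_jp_jq_j$ is invariant, so it induces a morphism of algebras
$$\sigma:\Sym(E\otimes E')\longrightarrow\sP^G.$$
By \ref{par:inv}(2), $\sP^G$ is concentrated in bidegrees $(m,m)$. In that bidegree, $\sigma$ is obtained from $\QQ[S_m]\to(V^{*\otimes m}\otimes V^{\otimes m})^G$ by tensoring with $E^{\otimes m}\otimes E'^{\otimes m}$ and taking coinvariants under $S_m\times S_m$. Hence $\sigma$ is surjective, and its kernel is the ideal generated by the image of $\Lambda^{N+1}E\otimes E'^{\otimes(N+1)}$. By hypothesis, the morphism $\Sym(E\otimes E')\to\A$ induced by $\tau$ therefore factors through a surjection $\sP^G\to\A$. Let $J$ be the kernel of this surjection, and put $\sQ=\sP/J\sP$.

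The required equation holds in $\sQ$. The Reynolds operator of $\sP$ is $\sP^G$-linear, so $(J\sP)^G=J$ and $\sQ^G=\A$. Thus $\sQ=\A\oplus\sQ^+$ as $\A$-modules, where $\sQ^+$ has no invariants, and the Reynolds operator $\rho$ of $\sQ$ is the first projection. Let $K$ be the ideal of \ref{lem:radical}. Then $\B=\sQ/K$ has finite rank, and $\rho$ induces a retraction $\B\to\A$.

To prove stability, let $u:\A\to\A'$ be given, with $\A'$ of finite rank. Put $\sQ'=\sQ\otimes_\A\A'$ and let $v:\sQ\to\sQ'$ be the canonical morphism. Since $\sQ^+\otimes_\A\A'$ has no invariants, we have $\sQ'^G=\A'$, and the Reynolds operator $\rho'$ satisfies $\rho'v=u\rho$. So \ref{lem:radical} gives an ideal $K'$ for which $\B'=\sQ'/K'$ has finite rank. For elements $x$ of $K$, $y$ of $\sQ$ and $z$ of $\A'$, we have
$$\rho'\bigl(v(x)v(y)z\bigr)=u(\rho(xy))\,z=0.$$
Every element of $\sQ'$ is a sum of images of elements $v(y)z$, so $v(K)\subseteq K'$. Hence $v$ induces the required morphism $\B\to\B'$.
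\end{proof}

\begin{ThmSub}\label{thm:exist}
Every small algebra $\A$ of finite rank has a stable extension $\A\to\omega$ in which $\omega$ is a small fibre functor.
\end{ThmSub}
\begin{proof}
We first show that any one failure of surjectivity or injectivity of multiplication can be repaired in a small stable extension.

Let $t\in\A(A\otimes B)$, and choose $N\geq1$ with $\Lambda^{N+1}t=0$. Take $E=\A*h^A$ and $E'=\A*h^B$, and let $\tau$ send the tensor product of the generators to $t$. A product of copies of $t$ is fixed by simultaneous permutations of the factors $A$ and the factors $B$. So antisymmetrizing it in the former has the same effect as antisymmetrizing it in both, and the hypothesis of \ref{lem:factor} holds. In the resulting extension $\B$, we have $t=\sum_jx_jy_j$ with $x_j\in\B(A)$ and $y_j\in\B(B)$.

Next suppose that $\sum_{i=1}^Nx_iy_i=0$, with $x_i\in\A(A)$ and $y_i\in\A(B)$. Let $E$ be generated by elements $e_1,\dots,e_N$ at $I$, subject to $\sum_ix_ie_i=0$, and let $E'=\A*h^B$, with generator $e'$. Then $\tau(e_i\otimes e')=y_i$ defines a pairing. As $E$ is a quotient of $\A^{\oplus N}$, we have $\Lambda^{N+1}E=0$, so \ref{lem:factor} applies. The elements $r_{ij}=p_j(e_i)\in\B(I)$ and $z_j=q_j(e')\in\B(B)$ satisfy $y_i=\sum_jr_{ij}z_j$ and $\sum_ir_{ij}x_i=0$. Therefore, in $\B(A)\otimes_{\B(I)}\B(B)$,
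$$\sum_ix_i\otimes y_i=\sum_j\Bigl(\sum_ir_{ij}x_i\Bigr)\otimes z_j=0.$$

There are at most $\lambda$ elements and relations of these kinds in $\A$. Treat them successively in a chain of length at most $\lambda$, and repeat the whole process countably many times. The colimit $\omega$ is small, and it is a stable extension of $\A$ by \ref{lem:chain}. Each element and each relation of $\omega$ comes from one of the countably many rounds and is treated in the next, so $\omega$ is a fibre functor.
\end{proof}

\section{Embedding in the modules over a ring}

Theorem \ref{thm:exist} deals with tensor products. To deal with internal homs, we must exclude all module homomorphisms other than the intended ones. The strategy of a long chain, in which unwanted homomorphisms are prevented from extending, is familiar from the realization of endomorphism rings \cite{CG}.

\begin{ThmSub}\label{thm:ring}
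For a small linear closed category $\M$, the following are equivalent.
\begin{enumerate}
\item For each $t:I\to A\otimes B$ there is an $n$ with $\Lambda^nt=0$.
\item There is a faithful linear strong monoidal functor $\M\to\Mod(R)$, for some commutative $\QQ$-algebra $R$.
\item There is such a functor $\omega$ that also reflects isomorphisms, and for which all the comparisons $\omega[A,B]\to\Hom_R(\omega A,\omega B)$ are isomorphisms.
\end{enumerate}
\end{ThmSub}
\begin{proof}
Clearly 3 implies 2, and 2 implies 1 by \ref{rem:abs}. Assume 1, so that $\one$ has finite rank. We construct a continuous chain $(\omega_\alpha)_{\alpha<\lambda^+}$ of small fibre functors of finite rank, with split transition morphisms. Let $\one\to\omega_0$ be given by \ref{thm:exist}. At limit ordinals we take colimits, which are again fibre functors.

Given $\omega_\alpha$, form the square-zero extension
$$\A_\alpha=\omega_\alpha\oplus\bigoplus_{A\in\M}(\omega_\alpha*h^A),$$
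with generators $x_A^\alpha$. Each $y\in\omega_\alpha(A)$ of square zero determines a morphism $e_y:\A_\alpha\to\omega_\alpha$ that is the identity on $\omega_\alpha$, sends $x^\alpha_A$ to $y$, and sends the other generators to zero. Let $\omega_\alpha s_y$ be a copy of $\omega_\alpha$, with generator $s_y$, regarded as an $\A_\alpha$-module through $e_y$. Form the further square-zero extension
$$\B_\alpha=\A_\alpha\oplus\bigoplus_{(A,y)}\omega_\alpha s_y.$$
If $z$ is an element of $\B_\alpha$ with component $\bar z$ in $\A_\alpha$, then
\begin{equation}\label{eq:s}
s_yz=e_y(\bar z)\,s_y.
\end{equation}
Let $\B_\alpha\to\omega_{\alpha+1}$ be given by \ref{thm:exist}.

Let $\omega$ be the colimit of the chain, and put $R=\omega(I)$. Then $\omega$ is a fibre functor, and by \ref{lem:chain} the morphisms from $\one$ and from each $\B_\alpha$ into $\omega$ are split. We treat them as inclusions. A nonzero $h\in\omega[A,B]$ lies in some $\omega_\alpha$, and then $h(x_A^\alpha)\neq0$ by \ref{par:closure}. So the comparison is injective.

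For surjectivity, let $\phi:\omega A\to\omega B$ be $R$-linear. As $\lambda^+$ is regular and each $\omega_\alpha$ is small, the limit ordinals $\alpha$ with $\phi(\omega_\alpha A)\subseteq\omega_\alpha B$ form a closed unbounded set. Fix such an $\alpha$. For $y\in\omega_\alpha A$ of square zero, \eqref{eq:s} gives $s_yx_A^\alpha=s_yy$, and so
$$s_y\,\phi(x_A^\alpha)=s_y\,\phi(y).$$
Apply a $\B_\alpha$-linear retraction $\omega\to\B_\alpha$, chosen independently of $y$, and let $z$ be the image of $\phi(x_A^\alpha)$. Since $\phi(y)$ lies in $\omega_\alpha$, we obtain $s_yz=s_y\phi(y)$, whence $e_y(\bar z)=\phi(y)$ by \eqref{eq:s}. Write $\bar z$ as the sum of $z_0+h_\alpha(x_A^\alpha)$ and terms in the other generators, with $z_0\in\omega_\alpha B$ and $h_\alpha\in\omega_\alpha[A,B]$. Then $\phi(y)=z_0+h_\alpha(y)$ for all $y$ of square zero, and the case $y=0$ shows that $z_0=0$.

Now let $y\in\omega_\alpha A$ be arbitrary. Choose $\beta<\alpha$ such that $y$, $\phi(y)$ and $h_\alpha$ lie in $\omega_\beta$, and put $\varepsilon=x_I^\beta\in\omega_\alpha(I)$. Then $\varepsilon y$ has square zero, so
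$$\varepsilon\,\phi(y)=\phi(\varepsilon y)=h_\alpha(\varepsilon y)=\varepsilon\,h_\alpha(y).$$
Multiplication by $\varepsilon$ is injective on $\omega_\beta$. Hence $\phi$ agrees with $h_\alpha$ on all of $\omega_\alpha A$.

Each $h_\alpha$ lies in $\omega_\beta$ for some $\beta<\alpha$. By Fodor's lemma \cite[8.7]{Je}, a regressive function on a stationary subset of $\lambda^+$ is constant on a stationary set, so one $\beta$ serves for unboundedly many $\alpha$. As $\omega_\beta$ is small, one element $h$ equals $h_\alpha$ for unboundedly many $\alpha$. Therefore $\phi(y)=h(y)$ for all $y\in\omega A$.

Finally, $\omega$ is faithful because $\M(A,B)=\one[A,B]\to\omega[A,B]$ is injective. Let $u:A\to B$ be such that $\omega u$ is invertible, with inverse given by $h\in\omega[B,A]$. Then $[u,A]$ and $[B,u]$ carry $h$ to the names of $1_A$ and $1_B$. Applying a natural retraction $\omega\to\one$ to these two equations yields an inverse of $u$.
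\end{proof}

\begin{ExaSub}
By \ref{exa:rank}(i), every small cartesian closed category admits a faithful functor to some $\Mod(R)$ that carries finite products to tensor products and exponentials to modules of homomorphisms.
\end{ExaSub}

\section{Embedding of a closed system in ringed categories}\label{sec:topos}

To obtain an embedding that is full and preserves direct images, we evaluate at all fibre functors at once, much as one evaluates at models in Barr's embedding theorem \cite{Ba}.

\begin{ParSub}\label{par:X}
Let $X_a$ be the category of those fibre functors $\omega$ of finite rank on $\M_a$ for which the underlying set of each $\omega(A)$ is a subset of $\lambda$. Its arrows are all morphisms of algebras. It is a small category, and each small fibre functor of finite rank is isomorphic to one of its objects. We make it a ringed category by putting $\cO(\omega)=\omega(I)$.

For $f:b\to a$, define $\varphi_f:X_b\to X_a$ by $\varphi_f(\omega)=\omega f^*$. This is legitimate by \ref{par:closure} and because $f^*$ is strong. With the isomorphisms induced by $f^*I\cong I$, we obtain a functor $X$ from $\C$ to ringed categories. The functors
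$$\Ev_a:\M_a\longrightarrow\Mod(X_a),\qquad(\Ev_aA)(\omega)=\omega(A)$$
are linear and strong monoidal, and they satisfy $\Ev_bf^*=\varphi_f^*\Ev_a$.
\end{ParSub}

\begin{LemSub}[Descent Lemma]\label{lem:descent}
Let $\A$ be a small algebra of finite rank on $\M_a$. For each $A\in\M_a$, the canonical map
$$\A(A)\longrightarrow\lim_{\A\to\omega}\omega(A)$$
is bijective, the limit being taken over the comma category $\A\downarrow X_a$.
\end{LemSub}
\begin{proof}
By \ref{thm:exist} there is a stable extension $i:\A\to\omega_1$ with $\omega_1\in X_a$; let $\rho$ be its retraction. As $i$ is injective, so is the given map. Let $(\xi_u)$ be an element of the limit, indexed by the morphisms $u:\A\to\omega$. We show that $\xi_u=u(\rho(\xi_i))$ for every $u$.

Choose $\B'$, $i'$, $v$, $\rho'$ for $u$ as in \ref{def:stable}. Replacing $\B'$ by the subalgebra generated by the images of $i'$ and $v$, we may suppose it small. By \ref{thm:exist} there is then an injective morphism $j:\B'\to\omega_2$ with $\omega_2\in X_a$. The compatibility of the family gives
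$$jv(\xi_i)=\xi_{jvi}=\xi_{ji'u}=ji'(\xi_u).$$
So $v(\xi_i)=i'(\xi_u)$, and applying $\rho'$ gives $u\rho(\xi_i)=\xi_u$.
\end{proof}

\begin{ThmSub}\label{thm:topos}
For every small linear closed system $\M$ of finite rank, $\Ev:\M\to\Mod(X)$ is a full embedding of closed systems.
\end{ThmSub}
\begin{proof}
We begin with direct images. Let $f:b\to a$, $B\in\M_b$ and $\omega\in X_a$. Since $f^*\dashv f_*$ is a monoidal adjunction, morphisms of algebras $\theta:\omega\to\omega'f^*$ correspond naturally to morphisms $\omega f_*\to\omega'$, the latter being obtained from $\theta f_*$ by composition with the counit. By \eqref{eq:ops}, the comparison $\Ev_af_*B\to(\varphi_f)_*\Ev_bB$ at $\omega$ is therefore the canonical map
$$(\omega f_*)(B)\longrightarrow\lim_{\omega f_*\to\omega'}\omega'(B).$$
The algebra $\omega f_*$ is small and has finite rank (\ref{par:closure}), so this map is bijective by \ref{lem:descent}.

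We turn to internal homs. An element $\psi$ of $[\Ev_aA,\Ev_aB](\omega)$ is a family of $\omega'(I)$-linear maps $\psi_\theta:\omega'(A)\to\omega'(B)$, natural in $\theta:\omega\to\omega'$. We must show that there is a unique $h\in\omega[A,B]$ with
\begin{equation}\label{eq:psi}
\psi_\theta(y)=\theta(h)(y)\qquad\text{for all }\theta\text{ and }y.
\end{equation}
The pairs $(\theta,y)$ with $y$ of square zero are the objects of $\omega[x_A]\downarrow X_a$, and the elements $\psi_\theta(y)$ form a compatible family on this category. Apply \ref{lem:descent} to $\omega[x_A]$. We obtain unique $z\in\omega(B)$ and $h\in\omega[A,B]$ such that $\psi_\theta(y)=\theta(z)+\theta(h)(y)$ for all these pairs. Taking $\theta=1$ and $y=0$ gives $z=0$. This proves the uniqueness of $h$, and it proves \eqref{eq:psi} for $y$ of square zero.

For arbitrary $y\in\omega'(A)$, consider $\omega'[x_I]=\omega'\otimes_\QQ\QQ[\varepsilon]/(\varepsilon^2)$. It is a small fibre functor of finite rank, so we may identify it with an object of $X_a$. Let $\theta'$ be the composite of $\theta$ with the inclusion of $\omega'$. As $\varepsilon y$ has square zero, naturality and linearity give
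$$\varepsilon\,\psi_\theta(y)=\psi_{\theta'}(\varepsilon y)=\varepsilon\,\theta(h)(y),$$
and \eqref{eq:psi} follows.

Thus $\Ev$ is a morphism of closed systems. Finally, the initial algebra $\one$ has finite rank by hypothesis. By \ref{lem:descent} and what we have just proved, the action of $\Ev_a$ on arrows is the composite of bijections
\[
\M_a(A,B)=\one[A,B]\cong\lim_{\omega\in X_a}\omega[A,B]\cong\lim_{\omega\in X_a}[\Ev_aA,\Ev_aB](\omega)\cong\Hom(\Ev_aA,\Ev_aB).\qedhere
\]
\end{proof}

\section{Embedding in ringed spaces}\label{sec:spaces}

In this section we suppose that every arrow of $\C$ is an epimorphism, so that each $f^*$ is injective on objects (\ref{par:strict}). We replace the categories $X_a$ by preorders, adapting the method of enumerations of Butz and Moerdijk \cite{BM}.

\begin{ParSub}
Fix a set $L$ of cardinality $\lambda^+$. A \textit{partial naming} of $\omega\in X_a$ is a family $\nu$ of partial functions $\nu_A:L\rightharpoonup\omega(A)$, for $A\in\M_a$, each defined on at most $\lambda$ elements. It is a \textit{naming} if each $\nu_A$ is surjective. Any partial naming extends to a naming, and the new names can be taken outside any prescribed set of cardinality at most $\lambda$.

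Let $P_a$ be the category of pairs $(\omega,\nu)$ with $\nu$ a naming of $\omega$. An arrow $(\omega,\nu)\to(\omega',\nu')$ is a morphism $\theta:\omega\to\omega'$ such that $\nu'_A$ extends $\theta_A\nu_A$ for all $A$. There is at most one such $\theta$, so $P_a$ is a preorder. We pull back $\cO$ along the projection $\pi_a:P_a\to X_a$. The functor $\varphi_f$ lifts to $P_b\to P_a$, sending $(\omega,\nu)$ to $(\omega f^*,(\nu_{f^*A})_A)$. This defines a functor $P$ from $\C$ to ringed spaces.
\end{ParSub}

\begin{LemSub}\label{lem:names}
Let $\pi$ be either $\pi_a$ or the projection $p\downarrow P_b\to\omega\downarrow X_b$ of comma categories determined by $f:b\to a$ and $p=(\omega,\nu)\in P_a$. Then $\pi$ is surjective on objects, and restriction along $\pi$ is fully faithful on set-valued functors.
\end{LemSub}
\begin{proof}
An object $d$ of the codomain is a fibre functor $\omega'$, accompanied in the second case by a morphism $\theta:\omega\to\omega'f^*$. The objects over $d$ are the namings of $\omega'$ that extend a certain partial naming $\nu^d$. In the first case $\nu^d$ is empty. In the second it is given by $\nu^d_{f^*A}=\theta_A\nu_A$ and is empty at other objects; this is well defined because $f^*$ is injective on objects. Hence $\pi$ is surjective on objects, and restriction is faithful.

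Let $H$ and $H'$ be set-valued functors, and let $\xi:H\pi\to H'\pi$ be natural. If two namings over $d$ agree wherever both are defined, then both map to their union by arrows over $1_d$, so $\xi$ has the same component at the two. Any two namings over $d$ agree in this sense with a third, obtained by extending $\nu^d$ with names used by neither. So the components of $\xi$ depend only on $d$. Given $\sigma:d\to d'$ and a naming $\nu'$ over $d$, the partial naming $\sigma\nu'$ extends $\nu^{d'}$, and it can be completed to a naming over $d'$. Thus $\sigma$ lifts along $\pi$, and the components of $\xi$ are natural in $d$.
\end{proof}

\begin{ThmSub}\label{thm:spaces}
If every arrow of $\C$ is an epimorphism, then every small linear closed system of finite rank over $\C$ has a full embedding into the modules on a diagram of ringed spaces.
\end{ThmSub}
\begin{proof}
By \ref{thm:topos}, it suffices to show that the functors $\pi_a^*:\Mod(X_a)\to\Mod(P_a)$ form a full embedding. They are strong monoidal and commute with inverse images. In \ref{lem:names}, a natural transformation between modules is $\cO$-linear if and only if its restriction is, since $\pi$ is surjective on objects. The case $\pi=\pi_a$ therefore shows that $\pi_a^*$ is fully faithful. In view of \eqref{eq:ops}, the second case with $f=1$ shows that $\pi_a^*$ preserves internal homs. The second case with arbitrary $f$, applied to transformations out of the terminal functor, shows that direct images are preserved.
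\end{proof}

\begin{CorSub}\label{cor:adj}
Let $F\dashv G:\M\to\V$ be a linear monoidal adjunction between small linear closed categories, of finite rank as a system over a single arrow. Then there are a morphism of ringed spaces $g:Y\to S$ and fully faithful strong monoidal functors $\M\to\Mod(Y)$ and $\V\to\Mod(S)$ that preserve internal homs and carry $F\dashv G$ to $g^*\dashv g_*$. In particular, the $\V$-valued homs $G[M,N]$ of the induced enrichment \textnormal{\cite{LW}} are carried to the sheaves $g_*\mathscr{H}\!om_{\cO_Y}(M,N)$.
\end{CorSub}

\section{Coherence for the four operations}

From now on, closed systems are not assumed small or linear.

\begin{ParSub}\label{par:canon}
\textit{Formal objects} are built from variables, each attached to an object of $\C$, and from the units $I$, by means of $\otimes$, $[-,-]$, $f^*$ and $f_*$. \textit{Canonical maps} between them are built, by composition and these four operations, from the following:
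\begin{enumerate}
\item identities, the structural isomorphisms of the monoidal categories, of the strong monoidal functors $f^*$ and of the pseudofunctor, and their inverses;
\item the units and counits of the adjunctions $(-)\otimes A\dashv[A,-]$ and $f^*\dashv f_*$;
\item formal inverses of instances of the projection map $A\otimes f_*B\to f_*(f^*A\otimes B)$, and of the base change map $g^*f_*A\to f'_*g'^*A$ of a commutative square $fg'=gf'$ in $\C$.
\end{enumerate}
A \textit{canonical diagram} is a parallel pair of canonical maps. An \textit{interpretation} of it in a closed system assigns objects to the variables in such a way that the finitely many instances inverted under 3 are invertible.

A morphism of closed systems $T$ carries an interpretation to an interpretation. By induction, the value of each canonical map in the latter is the image under $T$ of its original value, conjugated by the comparison isomorphisms. Hence $T$ preserves the commutativity of the diagram, and reflects it if $T$ is faithful.
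\end{ParSub}

\begin{ParSub}\label{par:cover}
We use the Freyd cover \cite{LS}, in the form known for closed categories \cite{Ha}. Given a closed system $\M$, let $\wM_a$ have as objects the triples $(S,A,p)$ with $S$ a set, $A\in\M_a$, and $p:S\to\M_a(I,A)$ a function. An arrow $(S,A,p)\to(T,B,q)$ is a pair $(\phi:S\to T,\ m:A\to B)$ with $q\phi(s)=m\circ p(s)$ for all $s$. The unit is $(1,I,1_I)$, and
\begin{align*}
(S,A,p)\otimes(T,B,q)&=(S\times T,\ A\otimes B,\ p\otimes q),\\
[(S,A,p),(T,B,q)]&=\bigl(\wM_a((S,A,p),(T,B,q)),\ [A,B],\ n\bigr),\\
f^*(S,A,p)&=(S,\ f^*A,\ f^*p),\\
f_*(T,B,q)&=(T,\ f_*B,\ q^\flat).
\end{align*}
Here $n$ sends $(\phi,m)$ to the name of $m$, and $q^\flat(t):I\to f_*B$ is the transpose of $f^*I\cong I\xrightarrow{q(t)}B$.

An arrow $(U,C,r)\otimes(S,A,p)\to(T,B,q)$ consists of an arrow $m:C\otimes A\to B$ together with, for each $u\in U$, a lift to $\wM_a$ of $m\circ(r(u)\otimes A)$. This is the same as an arrow from $(U,C,r)$ to the displayed internal hom. The adjunction $f^*\dashv f_*$ is given by transposing the second component and leaving the first unchanged. Thus $\wM$ is a closed system, and the projection $\wM\to\M$ preserves all the structure strictly. The first components of the projection and base change maps of \ref{par:canon} are identities. So each instance of these maps is invertible in $\wM$ as soon as its image in $\M$ is.
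\end{ParSub}

\begin{LemSub}\label{lem:cover}
If $\N$ is a full subsystem of $\wM$, closed under the units and the four operations, then $\QQ\N$ has finite rank.
\end{LemSub}
\begin{proof}
The functor $\Gamma_a=\QQ\N_a(I,-)$ sends $(S,A,p)$ to the vector space with basis $S$. By the formulas of \ref{par:cover}, it is strong monoidal, and there are monoidal isomorphisms $\Gamma_bf^*\cong\Gamma_a$ and $\Gamma_af_*\cong\Gamma_b$. These properties persist on retracts. By induction, $\Gamma_a$ therefore sends each gauge to a graded ring of the form
$$\Lambda(U,U')\odot\Sym W_1\odot\dots\odot\Sym W_r$$
for vector spaces $U,U',W_1,\dots,W_r$. Each element of degree one in this ring is a finite sum of pure tensors, each of square zero, and so is nilpotent.
\end{proof}

\begin{ThmSub}\label{thm:coh}
For a canonical diagram over a small category $\C$, consider the following conditions.
\begin{enumerate}
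\item It commutes under every interpretation in every closed system over $\C$.
\item It commutes under every interpretation in the modules on a diagram of ringed categories.
\item It commutes under every interpretation in the modules on a diagram of ringed spaces.
\end{enumerate}
Then 1 and 2 are equivalent. They are equivalent to 3, for all canonical diagrams, if and only if every arrow of $\C$ is an epimorphism. Throughout, it suffices to use rings that are $\QQ$-algebras.
\end{ThmSub}
\begin{proof}
Clearly 1 implies 2 and 3. Assume 2, and consider an interpretation in a closed system $\M$. Lift the value $A$ of each variable to the object $(\M_a(I,A),A,1)$ of $\wM$. By \ref{par:cover}, this is an interpretation in $\wM$. Let $\N$ be the full subsystem generated by these finitely many objects; it is small. By \ref{par:lin}, \ref{lem:cover} and \ref{thm:topos}, there are faithful morphisms
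$$\N\longrightarrow\QQ\N\longrightarrow\Mod(X)$$
for a diagram $X$ of categories ringed in $\QQ$-algebras. The diagram commutes in $\Mod(X)$, hence in $\N$, and hence in $\M$. If every arrow of $\C$ is an epimorphism, then the same argument, with \ref{thm:spaces} in place of \ref{thm:topos}, shows that 3 implies 1.

Suppose instead that there are $f:c\to b$ and distinct $u,v:b\to a$ with $uf=vf=w$. For a variable $A$ over $a$, the unit $\eta$ of $f^*\dashv f_*$ gives a canonical map
$$\sigma_u:\quad w^*A\cong f^*u^*A\xrightarrow{\ f^*\eta\ }f^*f_*f^*u^*A\cong f^*f_*w^*A,$$
and likewise $\sigma_v$. We show that the pair $(\sigma_u,\sigma_v)$ satisfies 3 but not 2.

On ringed spaces, $w^*A$ is generated by the sections $w^*s$, where $s$ is a section of $A$ over an open set $U$. We may regard $w^*s$ as a section of $f_*w^*A$ over $u^{-1}U$, or over $v^{-1}U$. The inverse images of these two sections under $f$ are $\sigma_u(w^*s)$ and $\sigma_v(w^*s)$. The two sections agree on $u^{-1}U\cap v^{-1}U$, whose preimage under $f$ is all of $w^{-1}U$. Hence $\sigma_u=\sigma_v$.

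Now let $H_e$ be the free abelian group on $\C(b,e)$, functorially in $e\in\C$, and regard it as a one-object category with ring $\QQ$. Modules are then representations, inverse image is restriction, and direct image is coinduction. The map $\sigma_u$ sends $s\in A$ to the function $g\mapsto H_u(g)s$ on $H_b$. Take $A$ to be the regular representation of $H_a$, with $s=1$, and let $g$ be the generator $1_b$. Then $\sigma_u$ and $\sigma_v$ yield the distinct basis elements corresponding to $u$ and $v$.
\end{proof}

\begin{RemSub}
The theorem remains true if one adjoins arrows whose codomains are variables, subject to equations between maps whose codomains are variables. This covers, for example, algebra and module structures on the variables. Indeed, the projection $\wM\to\M$ is bijective on arrows into $(\M_a(I,A),A,1)$, so such arrows and equations lift. On the other hand, one cannot allow arbitrary canonical maps to be inverted. For sheaves of modules, invertibility of the evaluation $[A,I]\otimes A\to I$ forces the symmetry of $A\otimes A$ to be the identity, and this fails for $A=\cO[1]$ in the derived category of a nonempty $\QQ$-scheme.
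\end{RemSub}

\begin{ExaSub}
Consider a commutative diagram of schemes indexed by a poset, and a canonical diagram built from $\otimes^{\mathbf L}$, $\mathbf{R}\mathscr{H}\!om$, $\mathbf{L}f^*$ and $\mathbf{R}f_*$, in which some invertible projection and base change maps may be inverted. These operations form a closed system \cite[Chapter 3]{Lip}. Suppose that the corresponding underived diagram commutes on arbitrary ringed spaces whenever the corresponding maps are invertible, as one may check by following local sections. By \ref{thm:coh}, the derived diagram then commutes, and no resolutions need be chosen. The same verification serves for every other closed system over that poset.
\end{ExaSub}

\begin{thebibliography}{99}

\bibitem{Aw} S.~Awodey, \emph{Topological representation of the $\lambda$-calculus}, Math. Structures Comput. Sci. \textbf{10} (2000), 81--96.

\bibitem{Ba} M.~Barr, \emph{Representation of categories}, J. Pure Appl. Algebra \textbf{41} (1986), 113--137.

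\bibitem{Br} M.~Brandenburg, \emph{Tensor categorical foundations of algebraic geometry}, Ph.D. thesis, 2014, arXiv:1410.1716.

\bibitem{BM} C.~Butz and I.~Moerdijk, \emph{Topological representation of sheaf cohomology of sites}, Compositio Math. \textbf{118} (1999), 217--233.

\bibitem{CSZ} B.~Clarke, G.~Scherer, and N.~Zeilberger, \emph{The free bifibration on a functor}, arXiv:2511.07314.

\bibitem{CG} A.~L.~S. Corner and R.~G\"obel, \emph{Prescribing endomorphism algebras, a unified treatment}, Proc. London Math. Soc. (3) \textbf{50} (1985), 447--479.

\bibitem{Day} B.~Day, \emph{On closed categories of functors}, Lecture Notes in Math. \textbf{137} (1970), 1--38.

\bibitem{De} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, pp.~111--195.

\bibitem{EiKe} S.~Eilenberg and G.~M. Kelly, \emph{Closed categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, pp.~421--562.

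\bibitem{FHM} H.~Fausk, P.~Hu, and J.~P. May, \emph{Isomorphisms between left and right adjoints}, Theory Appl. Categ. \textbf{11} (2003), 107--131.

\bibitem{Hai} Ph\`ung H\^o Hai, \emph{An embedding theorem for abelian monoidal categories}, Compositio Math. \textbf{132} (2002), 27--48.

\bibitem{Ha} M.~Hasegawa, \emph{Logical predicates for intuitionistic linear type theories}, Lecture Notes in Comput. Sci. \textbf{1581} (1999), 198--213.

\bibitem{Je} T.~Jech, \emph{Set theory}, third ed., Springer, 2003.

\bibitem{Ke} G.~M. Kelly, \emph{Doctrinal adjunction}, Lecture Notes in Math. \textbf{420} (1974), 257--280.

\bibitem{KM} G.~M. Kelly and S.~Mac Lane, \emph{Coherence in closed categories}, J. Pure Appl. Algebra \textbf{1} (1971), 97--140.

\bibitem{Ko} A.~Kock, \emph{Synthetic differential geometry}, second ed., Cambridge Univ. Press, 2006.

\bibitem{LS} J.~Lambek and P.~J. Scott, \emph{Introduction to higher order categorical logic}, Cambridge Univ. Press, 1986.

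\bibitem{Le} G.~Lewis, \emph{Coherence for a closed functor}, Lecture Notes in Math. \textbf{281} (1972), 148--195.

\bibitem{Lip} J.~Lipman, \emph{Notes on derived functors and Grothendieck duality}, Lecture Notes in Math. \textbf{1960} (2009), 1--259.

\bibitem{LW} R.~B.~B. Lucyshyn-Wright, \emph{Relative symmetric monoidal closed categories I: Autoenrichment and change of base}, Theory Appl. Categ. \textbf{31} (2016), 138--174.

\bibitem{Mi} B.~Mitchell, \emph{The full imbedding theorem}, Amer. J. Math. \textbf{86} (1964), 619--637.

\bibitem{OS} P.~O'Sullivan, \emph{The structure of certain rigid tensor categories}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 557--562.

\bibitem{Pr} C.~Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem}, J. Algebra \textbf{107} (1987), 63--74.

\bibitem{Re} R.~C. Reich, \emph{Obvious natural morphisms of sheaves are unique}, arXiv:1307.4678.

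\bibitem{Sch} D.~Sch\"appi, \emph{Which abelian tensor categories are geometric?}, arXiv:1312.6358.

\bibitem{So} S.~Soloviev, \emph{Proof of a conjecture of S. Mac Lane}, Ann. Pure Appl. Logic \textbf{90} (1997), 101--162.

\bibitem{We} H.~Weyl, \emph{The classical groups: their invariants and representations}, second ed., Princeton Univ. Press, 1946.

\end{thebibliography}

\end{document}
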